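\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\HH{\mathbb H}\def\E{\mathbb E}\def\PP{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\LL{\mathscr L}\def\Ptwo{\mathscr P_2}
\def\dd{\mathrm d}\def\e{\mathrm e}
\def\HS{\mathrm{HS}}\def\TV{\mathrm{TV}}\def\Ent{\mathrm{Ent}}
\allowdisplaybreaks

\title{\bf A Short Proof of Well-posedness for Distribution Dependent
SPDEs with Singular Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Song on strong and weak
well-posedness of distribution dependent SPDEs with a Dini continuous drift and
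multiplicative noise. The proof starts from the classical theory of Lipschitz
equations and uses Girsanov's theorem and one dyadic sum. It involves no
Kolmogorov equation, no Zvonkin transform and no second order estimate. The
diffusion coefficient only has to be Lipschitz, and the stability estimates hold
uniformly in time. The log-Harnack inequality follows from the same lemmas.
\end{abstract}

\section{Introduction}

Non-degenerate noise can make an equation with a non-Lipschitz drift well-posed.
The usual tool for proving this is Zvonkin's transform \cite{Z}, which removes
the drift by means of a solution to a Kolmogorov equation. In Hilbert spaces it
was applied to H\"older drifts and additive noise by Da Prato and Flandoli
\cite{DF}, and to Dini drifts and multiplicative noise by Wang \cite{W}. Huang
and Song \cite[Theorem 2.2]{HS} proved well-posedness when both coefficients also
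depend on the law of the solution. They take from \cite{W} the well-posedness of
the equation with frozen law, as well as uniform $C^2$ bounds for finite
dimensional Kolmogorov equations. They then transform the finite dimensional
projections of the solution and pass to the limit.

A second tool is L\^e's stochastic sewing \cite{Le}. The work closest in method
to the present note is that of Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov
\cite{ABGS}, who combine sewing with Gaussian estimates of first and second
differences and with the approximation of Lasry and Lions \cite{LaL}. They treat
H\"older drifts and additive noise, without distribution dependence, and they
allow coloured noises which are not covered here; see also \cite{ABOS}. For
reaction-diffusion equations with multiplicative noise, sewing is combined with
Malliavin calculus for the driftless equation in \cite{DHL}.

The purpose of this note is to prove \cite[Theorem 2.2]{HS} without using any
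result on singular drifts. We consider a Lipschitz drift $b$ with Dini modulus
$\phi$, and prove a stability estimate which does not involve the Lipschitz
constant of $b$. It comes from two implications.
\begin{enumerate}
\item[(i)] If the solution is Lipschitz in mean square with respect to its
initial value, then in time $h$ its semigroup maps $b$ to a function with
Lipschitz constant of order $\phi(\sqrt h)/\sqrt h$.
\item[(ii)] If the semigroup has this property, then in time $h$ the drift adds
only $O(\sqrt h)$ to the stability constant.
\end{enumerate}
Thus stability improves itself on short intervals, and the length of the interval
can be doubled repeatedly without loss. Since we use the semigroup of the full
equation, no four-point expression appears, and no second order estimate is
needed. Existence, pathwise uniqueness and weak uniqueness all follow from this
one estimate, without compactness or the Yamada--Watanabe theorem.

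Several of the ideas are borrowed. The proof of (i) is a finite difference form
of the argument behind the Bismut--Elworthy--Li formula \cite{B,EL}, written as a
coupling by change of measure \cite{Wbook}. It is followed by the
inf-convolution step used in \cite{ABGS}. The dyadic sum in (ii) is the proof of
L\^e's lemma, carried out with a Dini modulus. Deducing results on distribution
dependent equations from stability of the frozen equation is standard; see for
instance \cite{GHM,HS}. What we add is the loop formed by (i) and (ii).

Let $\HH$ and $\bar\HH$ be separable Hilbert spaces, with norms denoted by
$|\cdot|$. Let $W$ be a cylindrical Brownian motion on $\bar\HH$, defined on a
complete filtered probability space $(\Omega,\F,\{\F_t\},\PP)$. We write
$\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms,
and $\LL_\xi$ for the law of $\xi$. The space $\Ptwo$ of probability measures on
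$\HH$ with finite second moment carries the Wasserstein distance $\W_2$. The
equation under study is
\begin{equation}\label{E}
\dd X_t=\{AX_t+b_t(X_t,\LL_{X_t})\}\dd t+Q_t(X_t,\LL_{X_t})\dd W_t,
\end{equation}
where $b$ and $Q$ are measurable maps from $[0,\infty)\times\HH\times\Ptwo$ to
$\HH$ and to the bounded operators from $\bar\HH$ to $\HH$, respectively. Fix an
increasing function $\phi:[0,\infty)\to[0,\infty)$ such that $\phi^2$ is concave
and $\int_0^1\phi(s)s^{-1}\dd s<\infty$. We suppose that for each $T>0$ there is
$K=K(T)\ge1$ such that the following hold for all $t\le T$, $x,y\in\HH$ and
$\mu,\nu\in\Ptwo$.
\begin{enumerate}
\item[\bf(a1)] $A$ is self-adjoint, and $Ae_i=-\lambda_ie_i$ for an orthonormal
basis $\{e_i\}$ of $\HH$, where $0<\lambda_1\le\lambda_2\le\cdots$ and
$\sum_i\lambda_i^{\varepsilon-1}<\infty$ for some $\varepsilon\in(0,1)$.
\item[\bf(a2$'$)] $\|Q_t(x,\mu)\|\le K$, $\|(Q_tQ_t^*)(x,\mu)^{-1}\|\le K$, and
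\[
\|Q_t(x,\mu)-Q_t(y,\mu)\|\le K|x-y|,\quad
\|Q_t(x,\mu)-Q_t(x,\nu)\|_{\HS}\le K\W_2(\mu,\nu).
\]
\item[\bf(a3)] $|b_t(x,\mu)|\le K$ and
$|b_t(x,\mu)-b_t(y,\nu)|\le\phi(|x-y|)+K\W_2(\mu,\nu)$.
\end{enumerate}
Let $\pi_n$ be the orthogonal projection onto
$\HH_n=\mathrm{span}\{e_1,\dots,e_n\}$.

\begin{rem}
Conditions {\bf(a1)} and {\bf(a3)} are those of \cite{HS}. Condition {\bf(a2)} of
\cite{HS} implies {\bf(a2$'$)} by the mean value theorem. It requires in addition
that $Q$ be jointly continuous, that $\nabla^2Q$ exist and be bounded, and that
$\|Q_t(x,\mu)-Q_t(\pi_nx,\mu)\|_{\HS}\to0$. None of these is used below.
\end{rem}

\begin{defn}
A \emph{solution} to \eqref{E} is a continuous adapted process $X$ with
$\E|X_t|^2<\infty$ such that, for all $t\ge0$,
\[
X_t=\e^{At}X_0+\int_0^t\e^{A(t-r)}b_r(X_r,\LL_{X_r})\dd r
+\int_0^t\e^{A(t-r)}Q_r(X_r,\LL_{X_r})\dd W_r.
\]
All equations below are understood in this mild sense. Equation \eqref{E} is
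\emph{strongly well-posed in $\Ptwo$} if it has exactly one solution for each
square integrable $\F_0$-measurable $X_0$. It is \emph{weakly well-posed in
$\Ptwo$} if, for each $\mu_0\in\Ptwo$, there is a solution with $\LL_{X_0}=\mu_0$
for some filtered space and cylindrical Brownian motion, and all such solutions
have the same law.
\end{defn}

We shall use the following notation.
\begin{itemize}
\item $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. For a random operator $G$, we put
$\|G\|_2=(\E\|G\|^2)^{1/2}$ and $\|G\|_{2,\HS}=(\E\|G\|_{\HS}^2)^{1/2}$.
\item $L^2_s=L^2(\Omega,\F_s,\PP;\HH)$ and $\E_s=\E(\,\cdot\,|\F_s)$.
\item $\Ent(\nu|\mu)$ is the relative entropy, and
$\|\mu-\nu\|_{\TV}=\sup_F|\mu(F)-\nu(F)|$.
\item $C$ is a constant which depends only on $A,K,\phi,T$ and may vary between
occurrences.
\end{itemize}

Section 2 contains the statements. Well-posedness is proved in Section 3, and the
log-Harnack inequality in Section 4.

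\section{Main results}

\begin{thm}\label{T1}
Assume {\bf(a1)}, {\bf(a2$'$)} and {\bf(a3)}. There is an increasing function
$T\mapsto C(T)$ for which the following assertions hold.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is weakly well-posed in $\Ptwo$. If $P_t^*\mu_0$
denotes the law at time $t$ of the solution with initial law $\mu_0$, then
\begin{equation}\label{SW}
\sup_{t\le T}\W_2(P_t^*\mu_0,P_t^*\nu_0)^2\le C(T)\W_2(\mu_0,\nu_0)^2,
\qquad\mu_0,\nu_0\in\Ptwo.
\end{equation}
\item[$(2)$] Equation \eqref{E} is strongly well-posed in $\Ptwo$, and any two
solutions satisfy
\begin{equation}\label{SS}
\sup_{t\le T}\E|X_t-Y_t|^2\le C(T)\E|X_0-Y_0|^2.
\end{equation}
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.2]{HS}, where the two estimates have
$\int_0^T\dd t$ in place of the supremum. The same lemmas also give
\cite[Theorem 2.3(1)]{HS}.

\begin{thm}\label{T2}
Assume {\bf(a1)}, {\bf(a2$'$)}, {\bf(a3)}, and that $Q_t(x,\mu)$ is independent
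of $\mu$. There is an increasing function $T\mapsto C(T)$ such that for
$0<t\le T$ and $\mu_0,\nu_0\in\Ptwo$,
\begin{equation}\label{EN}
2\|P_t^*\mu_0-P_t^*\nu_0\|_{\TV}^2\le\Ent(P_t^*\nu_0|P_t^*\mu_0)
\le\frac{C(T)}t\W_2(\mu_0,\nu_0)^2.
\end{equation}
Consequently, for bounded measurable $f>0$,
\[
(P_t^*\nu_0)(\log f)\le\log(P_t^*\mu_0)(f)+\frac{C(T)}t\W_2(\mu_0,\nu_0)^2.
\]
\end{thm}

We do not revisit the other results of \cite{HS}. Weak existence for merely
continuous coefficients is a separate compactness argument. The power and shift
Harnack inequalities are deduced there from the well-posedness theorem by a
direct use of Girsanov's theorem.

\section{Existence and Uniqueness}

Fix $T>0$; all times below lie in $[0,T]$. We first recall the Lipschitz theory.
We then prove the implications (i) and (ii), and finally approximate the drift.

\subsection{Equations with Lipschitz Drifts}

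The assumptions on $\phi$ give $\phi(0)=\phi(0+)=0$ and
\begin{equation}\label{phi}
\phi(d)\le\phi(\rho)+\frac{\phi(\rho)}\rho d,\qquad
\|\phi(|\xi|)\|_2\le\phi(\|\xi\|_2),\qquad
\sum_{n\ge0}\phi(2^{-n/2})<\infty
\end{equation}
for $d\ge0$ and $\rho>0$. The first inequality holds because $\phi$ increases and
$\phi(d)^2\le\phi(\rho)^2d/\rho$ for $d\ge\rho$. The second is Jensen's
inequality for $\phi^2$, and the third is the Dini condition.

By {\bf(a1)}, $\sigma(h):=(\int_0^h\|\e^{Ar}\|_{\HS}^2\dd r)^{1/2}$ is finite and
tends to $0$ with $h$. For a progressively measurable operator valued process
$G$, It\^o's isometry gives
\begin{equation}\label{Ito}
\Big\|\int_s^t\e^{A(t-r)}G_r\dd W_r\Big\|_2\le
\min\Big\{\sigma(t-s)\sup_r\|G_r\|_2,\ \sqrt{t-s}\,\sup_r\|G_r\|_{2,\HS}\Big\}.
\end{equation}
Besides Girsanov's theorem, we use the following classical facts. For (F1) and
(F2), see \cite[Chapters 5, 7 and 9]{DZ}.
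\begin{enumerate}
\item[(F1)] If $\|G\|$ is bounded, the stochastic convolution in \eqref{Ito} has
a continuous version. This follows by the factorization method, since
$\int_0^Tr^{-\varepsilon}\|\e^{Ar}\|_{\HS}^2\dd r<\infty$.
\item[(F2)] If $b$ is also uniformly Lipschitz in $x$, then \eqref{E} is strongly
and weakly well-posed in $\Ptwo$. Indeed, by \eqref{Ito} and
$\W_2(\LL_\xi,\LL_\eta)\le\|\xi-\eta\|_2$, the Picard map contracts the norm
$\sup_t\|\cdot\|_2$ on short intervals, and the laws of the iterates are
determined by the initial law. Without distribution dependence, the solutions
have the flow and Markov properties.
\item[(F3)] Relative entropy does not increase under measurable maps, is jointly
lower semicontinuous for weak convergence, and satisfies Pinsker's inequality
$2\|\mu-\nu\|_{\TV}^2\le\Ent(\nu|\mu)$.
\end{enumerate}

\emph{Until the end of Section \ref{sec:stab}, we fix a measurable curve
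$(\mu_r)$ in $\Ptwo$, write $b_r=b_r(\cdot,\mu_r)$ and $Q_r=Q_r(\cdot,\mu_r)$,
and assume that every $b_r$ is $L$-Lipschitz.} The constants $C$ depend neither
on $L$ nor on the curve. For $\xi\in L^2_s$, let $\Phi_{s,r}\xi$, $r\ge s$, be
the solution of
\begin{equation}\label{Fr}
\dd X_r=\{AX_r+b_r(X_r)\}\dd r+Q_r(X_r)\dd W_r,\qquad X_s=\xi,
\end{equation}
and put $P_{s,t}f(x)=\E f(\Phi_{s,t}x)$ for bounded measurable $f$. The flow and
Markov properties read
\begin{equation}\label{Mar}
\Phi_{u,t}\Phi_{s,u}\xi=\Phi_{s,t}\xi,\qquad
\E_sf(\Phi_{s,t}\xi)=P_{s,t}f(\xi),\qquad s\le u\le t.
\end{equation}

A \emph{$(\beta,\Sigma)$-perturbation} on $[s,t]$ is a continuous adapted process
$Y$ with $Y_s\in L^2_s$ and
\[
\dd Y_r=\{AY_r+b_r(Y_r)+\beta_r\}\dd r+\{Q_r(Y_r)+\Sigma_r\}\dd W_r.
\]
Here $\beta$ and $\Sigma$ are progressively measurable,
$\sup_r\|\beta_r\|_2<\infty$, and $\|\Sigma\|$ is bounded. Given $Y_s$, $\beta$
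and $\Sigma$, such a process exists by Picard iteration, and
$\sup_r\|Y_r\|_2<\infty$. Its \emph{size} is
\[
\sup_r\|\beta_r\|_2+\sup_r\|\Sigma_r\|_{2,\HS}\in[0,\infty].
\]
If $Y'$ is a $(\beta',\Sigma')$-perturbation with $Y'_s=Y_s$, then
\begin{equation}\label{crude}
\sup_r\|Y_r-Y'_r\|_2\le
C_L\Big(\int_s^t\|\beta_r-\beta'_r\|_2\dd r+\sup_r\|\Sigma_r-\Sigma'_r\|_2\Big),
\end{equation}
where $C_L$ depends on $L$. To see this, subtract the equations on successive
intervals of a length $h$ with $Lh+K\sigma(h)\le\frac12$. By \eqref{Ito}, the
terms containing $b$ and $Q$ can be absorbed in the left-hand side.

\begin{lem}\label{LG}
If $Y$ is a $(\beta,0)$-perturbation on $[s,t]$ and $\beta$ is bounded, then
\[
\Ent(\LL_{Y_t}|\LL_{\Phi_{s,t}Y_s})\le\frac K2\int_s^t\|\beta_r\|_2^2\dd r.
\]
\end{lem}

\begin{proof}
Let $\gamma_r=(Q_r^*(Q_rQ_r^*)^{-1})(Y_r)\beta_r$, so that
$Q_r(Y_r)\gamma_r=\beta_r$ and $|\gamma_r|^2\le K|\beta_r|^2$. Put
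$R=\exp\{-\int_s^t\langle\gamma_r,\dd W_r\rangle-\frac12\int_s^t|\gamma_r|^2\dd r\}$.
Under $R\PP$ the law of $Y_s$ is unchanged, and $Y$ solves \eqref{Fr} with the
cylindrical Brownian motion $W+\int_s^\cdot\gamma_r\dd r$. By (F2), the law of
$Y_t$ under $R\PP$ is therefore $\LL_{\Phi_{s,t}Y_s}$. By (F3), the entropy in
question is at most
$\Ent(\PP|R\PP)=-\E\log R=\frac12\E\int_s^t|\gamma_r|^2\dd r$.
\end{proof}

\subsection{From Stability to Smoothing}

\begin{lem}\label{LS}
Let $s<t$ and suppose that
\begin{equation}\label{Lip}
\|\Phi_{s,r}\xi-\Phi_{s,r}\eta\|_2\le\Lambda\|\xi-\eta\|_2,
\qquad r\in[s,t],\ \xi,\eta\in L^2_s.
\end{equation}
\begin{enumerate}
\item[$(1)$] For any $\xi,\eta\in L^2_s$ there are $(V^N,0)$-perturbations $Y^N$
on $[s,t]$, with each $V^N$ bounded, such that
\[
Y^N_s=\xi,\qquad
\sup_r\|V^N_r\|_2\le\frac{\Lambda\|\xi-\eta\|_2}{t-s},\qquad
\lim_{N\to\infty}\|Y^N_t-\Phi_{s,t}\eta\|_2=0.
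\]
\item[$(2)$] The map $P_{s,t}b_t:\HH\to\HH$ is Lipschitz with constant
$2K\Lambda\,\phi(\sqrt{t-s})/\sqrt{t-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We move the initial value from $\xi$ to $\eta$ while time runs from $s$ to
$t$. Put $\tau=(t-s)/N$, $t_k=s+k\tau$ and
$Z^k_r=\Phi_{s,r}(\xi+\frac kN(\eta-\xi))$ for $0\le k\le N$. By \eqref{Lip},
\[
\|Z^{k+1}_r-Z^k_r\|_2\le\Lambda\|\xi-\eta\|_2/N.
\]
For $r\in[t_k,t_{k+1})$ and $\theta=(r-t_k)/\tau$, set
\[
Z_r=(1-\theta)Z^k_r+\theta Z^{k+1}_r,\qquad V_r=(Z^{k+1}_r-Z^k_r)/\tau.
\]
Then $Z$ extends continuously to $[s,t]$, with $Z_s=\xi$ and
$Z_t=\Phi_{s,t}\eta$. Moreover, $\|V_r\|_2\le\Lambda\|\xi-\eta\|_2/(t-s)$.

A mild equation is equivalent to the scalar It\^o equations for the coordinates
$\langle\cdot,e_i\rangle$. The product rule in each coordinate shows that $Z$ is
a $(V+\beta,\Sigma)$-perturbation, where
\begin{align*}
\beta_r&=(1-\theta)b_r(Z^k_r)+\theta b_r(Z^{k+1}_r)-b_r(Z_r),\\
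\Sigma_r&=(1-\theta)Q_r(Z^k_r)+\theta Q_r(Z^{k+1}_r)-Q_r(Z_r).
\end{align*}
Since $|\beta_r|+\|\Sigma_r\|\le(L+K)|Z^{k+1}_r-Z^k_r|$, both
$\sup_r\|\beta_r\|_2$ and $\sup_r\|\Sigma_r\|_2$ tend to $0$ as $N\to\infty$.
Let $V^N=V1_{\{|V|\le a_N\}}$, with $a_N$ so large that
$\int_s^t\|V_r-V^N_r\|_2\dd r\le1/N$. Let $Y^N$ be the $(V^N,0)$-perturbation
starting from $\xi$. Then $\|Y^N_t-Z_t\|_2\to0$ by \eqref{crude}.

(2) Let $x,y\in\HH$ and $\rho=\sqrt{t-s}$. Apply (1) with $\xi=x$ and $\eta=y$,
apply Lemma \ref{LG} to $Y^N$, and let $N\to\infty$. By (F3),
\begin{equation}\label{TV}
\|\LL_{\Phi_{s,t}x}-\LL_{\Phi_{s,t}y}\|_{\TV}\le
\frac{\sqrt K\Lambda}{2\rho}|x-y|.
\end{equation}
For a unit vector $v\in\HH$, define
\[
f=\langle b_t,v\rangle,\qquad
g(z)=\inf_{z'\in\HH}\Big\{f(z')+\frac{\phi(\rho)}\rho|z-z'|\Big\}.
\]
The function $g$ is Lipschitz with constant $\phi(\rho)/\rho$, and
$0\le f-g\le\phi(\rho)$ by {\bf(a3)} and \eqref{phi}. Using \eqref{Lip} for $g$
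and \eqref{TV} for $f-g$, we obtain
\[
|P_{s,t}f(x)-P_{s,t}f(y)|\le
\Big(1+\frac{\sqrt K}2\Big)\Lambda\frac{\phi(\rho)}\rho|x-y|.
\]
It remains to take the supremum over $v$ and to recall that $K\ge1$.
\end{proof}

\subsection{From Smoothing to Stability}\label{sec:stab}

We say that $\mathrm S(h,\Lambda)$ holds if
\[
\|Y_t-\Phi_{s,t}\xi\|_2\le\Lambda\big(\|Y_s-\xi\|_2+\kappa\sqrt{t-s}\big)
\]
whenever $0\le t-s\le h$, $\xi\in L^2_s$, and $Y$ is a perturbation on $[s,t]$ of
size at most $\kappa<\infty$. For such data we write
\[
X_r=\Phi_{s,r}\xi,\qquad D=\|Y_s-\xi\|_2+\kappa\sqrt{t-s},
\]
\[
I_{u,v}=\int_u^v\e^{A(t-r)}\{b_r(Y_r)-b_r(X_r)\}\dd r,\qquad s\le u\le v\le t.
\]

\begin{lem}\label{LD}
If $h\le1$ and $\mathrm S(h,6)$ holds, then $\|I_{s,t}\|_2\le C\sqrt h\,D$ for
all such data.
\end{lem}

\begin{proof}
For $s\le u<v\le t$, put
\[
U_{u,v}(x)=\int_u^v\e^{A(t-r)}P_{u,r}b_r(x)\dd r,\qquad
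G_{u,v}=U_{u,v}(Y_u)-U_{u,v}(X_u).
\]
Solutions of \eqref{Fr} are perturbations of size $0$. Hence \eqref{Lip} holds
with $\Lambda=6$ on every subinterval of $[s,t]$. By Lemma \ref{LS}(2) and the
bound $\|Y_u-X_u\|_2\le6D$, we have, with $\ell=v-u$,
\begin{equation}\label{UG}
\mathrm{Lip}(U_{u,v})\le C\sqrt\ell\,\phi(\sqrt\ell),\qquad
\|G_{u,v}\|_2\le C\sqrt\ell\,\phi(\sqrt\ell)D.
\end{equation}
By \eqref{Mar}, for $\zeta\in L^2_u$ and $u<m<v$,
\begin{equation}\label{UM}
U_{u,v}(\zeta)=\E_u\int_u^v\e^{A(t-r)}b_r(\Phi_{u,r}\zeta)\dd r
=U_{u,m}(\zeta)+\E_uU_{m,v}(\Phi_{u,m}\zeta).
\end{equation}
Divide $[s,t]$ into $2^n$ intervals $[u,v]$ of length $\ell_n=2^{-n}(t-s)$, and
let $J_n$ be the sum of $G_{u,v}$ over these intervals.

We first check that $J_n\to I_{s,t}$ in $L^2$. By \eqref{UM} and
$\Phi_{u,r}X_u=X_r$,
\[
I_{u,v}-G_{u,v}=(I_{u,v}-\E_uI_{u,v})
+\E_u\int_u^v\e^{A(t-r)}\{b_r(Y_r)-b_r(\Phi_{u,r}Y_u)\}\dd r.
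\]
The first terms on the right are martingale differences, hence orthogonal, and
each has norm at most $2K\ell_n$. By $\mathrm S(h,6)$, each second term has norm
at most $6L\kappa\ell_n^{3/2}$. So
$\|I_{s,t}-J_n\|_2\le2^{n/2}\cdot2K\ell_n+2^n\cdot6L\kappa\ell_n^{3/2}\to0$.

Next we bound $J_{n+1}-J_n$ without using $L$. If $m$ is the midpoint of $[u,v]$,
then \eqref{UM} and $\Phi_{u,m}X_u=X_m$ give
\[
G_{u,m}+G_{m,v}-G_{u,v}=(G_{m,v}-\E_uG_{m,v})
+\E_u\{U_{m,v}(Y_m)-U_{m,v}(\Phi_{u,m}Y_u)\}.
\]
Again the first terms are orthogonal, and each has norm at most $\|G_{m,v}\|_2$.
In the second terms, $\|Y_m-\Phi_{u,m}Y_u\|_2\le6\kappa\sqrt{\ell_n}$. Therefore
\eqref{UG} yields
\[
\|J_{n+1}-J_n\|_2\le
C\sqrt{\ell_n}\,\phi(\sqrt{\ell_n})\big(2^{n/2}D+2^n\kappa\sqrt{\ell_n}\big)
\le C\sqrt h\,\phi(2^{-n/2})D,
\]
where we used $2^n\ell_n=t-s\le h\le1$ and $\kappa\sqrt{t-s}\le D$. These bounds
are summable by \eqref{phi}. Since also $\|J_0\|_2\le C\sqrt h\,D$ by \eqref{UG},
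the lemma follows.
\end{proof}

\begin{prp}\label{P}
There is $h_0\in(0,1]$, depending only on $A,K,\phi,T$, such that
$\mathrm S(h_0,2)$ holds.
\end{prp}

\begin{proof}
Let $t-s\le h\le1$ and subtract the equations for $Y$ and $X$. The first bound in
\eqref{Ito} applies to $Q_r(Y_r)-Q_r(X_r)$, and the second to $\Sigma_r$. This
gives
\begin{equation}\label{dif}
\|Y_t-X_t\|_2\le D+K\sigma(h)\sup_{r\in[s,t]}\|Y_r-X_r\|_2+\|I_{s,t}\|_2.
\end{equation}
With $C$ from Lemma \ref{LD}, choose $h_0\le1$ such that
$6K\sigma(h_0)+C\sqrt{h_0}\le1$. We make three observations.

(a) \emph{$\mathrm S(h,2)$ holds if $h\le1$ and $Lh+K\sigma(h)\le\frac12$.}
Indeed, $\|I_{s,t}\|_2\le Lh\sup_r\|Y_r-X_r\|_2$. Applying \eqref{dif} on each
$[s,r]\subset[s,t]$, we find
$\sup_r\|Y_r-X_r\|_2\le D+\frac12\sup_r\|Y_r-X_r\|_2$.

(b) \emph{$\mathrm S(h,2)$ implies $\mathrm S(2h,6)$.} Applying $\mathrm S(h,2)$
on the two halves of an interval $[s,t]$ of length at most $2h$, we find
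$\|Y_t-X_t\|_2\le2(2D+\kappa\sqrt{t-s})\le6D$.

(c) \emph{$\mathrm S(h,6)$ implies $\mathrm S(h,2)$ if $h\le h_0$.} By
\eqref{dif} and Lemma \ref{LD},
$\|Y_t-X_t\|_2\le(1+6K\sigma(h)+C\sqrt h)D\le2D$.

By (a), $\mathrm S(2^{-j}h_0,2)$ holds for some $j$, which depends on $L$. Using
(b) and then (c), $j$ times over, we reach $\mathrm S(h_0,2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We return to \eqref{E}, with no Lipschitz assumption on $b$ in the space
variable.

\begin{proof}[Proof of Theorem \ref{T1}(2)]
Step 1. Approximation. Let $\chi_n$ be a smooth probability density on $\HH_n$,
supported in $\{|z|\le1/n\}$, and set
\[
b^n_t(x,\mu)=\int_{\HH_n}b_t(\pi_nx-z,\mu)\chi_n(z)\dd z.
\]
Then $b^n$ satisfies {\bf(a3)} with the same $K$ and $\phi$. It is Lipschitz in
$x$ with constant $K\|\nabla\chi_n\|_{L^1}$, and
$|b^n_t-b_t|(x,\mu)\le\phi(|x-\pi_nx|+1/n)$. Fix $\xi\in L^2_0$. By (F2),
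equation \eqref{E} with drift $b^n$ has a solution $X^n$ with $X^n_0=\xi$.

We shall compare $X^n$ with any continuous adapted process $Y$ such that
\begin{equation}\label{Y}
\dd Y_t=\{AY_t+B_t\}\dd t+Q_t(Y_t,\LL_{Y_t})\dd W_t,\qquad Y_0=\eta\in L^2_0,
\end{equation}
where $B$ is progressively measurable and $|B|\le K$. For such a process,
$\sup_t\|Y_t\|_2<\infty$ and
\[
\|Y_t-\pi_nY_t\|_2\le\|\eta-\pi_n\eta\|_2+\frac K{\lambda_{n+1}}
+K\Big(\sum_{i>n}\frac1{2\lambda_i}\Big)^{1/2}.
\]
By \eqref{phi}, there are thus numbers $\delta_n(\eta)\to0$, the same for all
such $Y$ starting from $\eta$, with
\begin{equation}\label{del}
\sup_{t\le T}\|(b^n_t-b_t)(Y_t,\LL_{Y_t})\|_2\le\delta_n(\eta).
\end{equation}

Step 2. Comparison. We claim that, with $C$ independent of $n$,
\begin{equation}\label{cmp}
\sup_{t\le T}\|Y_t-X^n_t\|_2\le C(\|\eta-\xi\|_2+\delta),\qquad
\delta:=\sup_{t\le T}\|B_t-b^n_t(Y_t,\LL_{Y_t})\|_2.
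\end{equation}
Freeze $b^n$ and $Q$ along $\mu_r=\LL_{X^n_r}$. Then $X^n_t=\Phi_{s,t}X^n_s$, and
$Y$ is a perturbation with
\[
\beta_r=B_r-b^n_r(Y_r,\mu_r),\qquad
\Sigma_r=Q_r(Y_r,\LL_{Y_r})-Q_r(Y_r,\mu_r).
\]
Let $t-s\le h:=\min\{h_0,(8K)^{-2}\}$ and $M=\sup_{r\in[s,t]}\|Y_r-X^n_r\|_2$. On
$[s,t]$ we have $\W_2(\LL_{Y_r},\mu_r)\le M$, so the size of $Y$ there is at most
$\delta+2KM$. Proposition \ref{P} gives
\[
M\le2\|Y_s-X^n_s\|_2+2\sqrt h\,(\delta+2KM).
\]
Hence $M\le4\|Y_s-X^n_s\|_2+\delta$. Iterating over $\lceil T/h\rceil$ intervals
proves \eqref{cmp}.

Step 3. Existence. Take $Y=X^k$ in \eqref{cmp}. By \eqref{del},
\[
\sup_{t\le T}\|X^k_t-X^n_t\|_2\le C(\delta_k(\xi)+\delta_n(\xi)).
\]
So there is a progressively measurable process $X$ with
$d_n:=\sup_{t\le T}\|X^n_t-X_t\|_2\to0$. By \eqref{del}, \eqref{phi} and the
assumptions,
\begin{align*}
\|b^n_t(X^n_t,\LL_{X^n_t})-b_t(X_t,\LL_{X_t})\|_2
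&\le\delta_n(\xi)+\phi(d_n)+Kd_n,\\
\|Q_t(X^n_t,\LL_{X^n_t})-Q_t(X_t,\LL_{X_t})\|_2&\le2Kd_n.
\end{align*}
In view of \eqref{Ito}, we may pass to the limit in the equation for $X^n$. By
(F1), $X$ has a continuous version, and this version solves \eqref{E} on $[0,T]$
with $X_0=\xi$.

Step 4. Uniqueness and stability. Let $Y$ be any solution of \eqref{E}, with
$Y_0=\eta$. It satisfies \eqref{Y} with $B_t=b_t(Y_t,\LL_{Y_t})$, and
$\delta\le\delta_n(\eta)$ by \eqref{del}. Letting $n\to\infty$ in \eqref{cmp}
gives
\[
\sup_{t\le T}\|Y_t-X_t\|_2\le C\|\eta-\xi\|_2.
\]
For $\eta=\xi$ this is uniqueness, and the general case is then \eqref{SS}. The
best constant in \eqref{SS} increases with $T$. By uniqueness, the solutions for
different $T$ combine to a solution on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Part (2) holds on every filtered space, so weak solutions exist. By Steps 3 and
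4, a solution with initial law $\mu_0$ is at each time the $L^2$ limit of the
processes $X^n$ constructed on its own space. By (F2), the law of $X^n$ is
determined by $\mu_0$. Hence so are the finite dimensional distributions of the
solution, and therefore its law. Finally, \eqref{SW} follows from \eqref{SS} when
$(X_0,Y_0)$ is an optimal coupling of $\mu_0$ and $\nu_0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

As in \cite{HS}, we remove the difference between two frozen drifts by a change
of measure. Lemma \ref{LS}(1) takes the place of the log-Harnack inequality of
\cite{W}.

\begin{proof}
Let $(\xi,\eta)$ be an $\F_0$-measurable optimal coupling of $\mu_0$ and $\nu_0$,
and put $w=\|\xi-\eta\|_2=\W_2(\mu_0,\nu_0)$. Let $\mu^n_r$ and $\nu^n_r$ be the
laws at time $r$ of the solutions to \eqref{E} with drift $b^n$, starting from
$\xi$ and $\eta$ respectively. By \eqref{cmp} with $\delta=0$, we have
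$\W_2(\mu^n_r,\nu^n_r)\le Cw$.

By Proposition \ref{P}, the equation with drift $b^n$ frozen along $\nu^n$
satisfies \eqref{Lip} on $[0,t]$ with $\Lambda=2^{\lceil T/h_0\rceil}$. Take
$Y^N$ and $V^N$ from Lemma \ref{LS}(1) for this equation. Then $Y^N_0=\xi$, and
$\LL_{Y^N_t}\to\nu^n_t$ weakly. Since $Q$ does not depend on the law, $Y^N$ is
also a $(\beta,0)$-perturbation of the equation frozen along $\mu^n$, with
\[
\beta_r=V^N_r+b^n_r(Y^N_r,\nu^n_r)-b^n_r(Y^N_r,\mu^n_r).
\]
This process is bounded, and $\|\beta_r\|_2\le\Lambda w/t+Cw\le Cw/t$. Lemma
\ref{LG} gives
\[
\Ent(\LL_{Y^N_t}|\mu^n_t)\le Cw^2/t.
\]
Let $N\to\infty$ and then $n\to\infty$. Since $\mu^n_t\to P_t^*\mu_0$ and
$\nu^n_t\to P_t^*\nu_0$ by Step 3 above, (F3) yields \eqref{EN}. The log-Harnack
inequality follows from Young's inequality
$\nu(\log f)\le\log\mu(f)+\Ent(\nu|\mu)$.
\end{proof}

\end{document}
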